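\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Id}{\mathrm{Id}_N}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Gradient estimates via truncated convolutions]{Sharp gradient estimates for fully nonlinear models with non-homogeneous degeneracy via truncated convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

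\begin{abstract}
We give a short proof of the sharp $C^{1,\beta}_{\mathrm{loc}}$ estimate of da Silva and Ricarte for equations modelled on
$$
\left[|Du|^p+\mathfrak{a}(x)|Du|^q\right]F(x,D^2u)=f(x,u)\quad\text{in}\quad\Omega,
$$
where $F$ is uniformly elliptic with merely continuous coefficients and $f$ is bounded. A sup-convolution with a truncated paraboloid turns a subsolution of the degenerate equation into a subsolution of a uniformly elliptic one. After this step only the classical weak Harnack inequality and comparison principle are needed. The proof uses no regularity theory for degenerate equations, no Ishii--Lions argument, no cutting lemma and no passage to a limit equation, and it treats all slopes at once.

\bigskip
\noindent\textbf{Keywords:} Degenerate fully nonlinear equations, sup-convolution, H\"older continuity of the gradient.

\medskip
\noindent\textbf{MSC (2020):} 35B65, 35D40, 35J60, 35J70.
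\end{abstract}

\maketitle

\section{Introduction}

In this work we give a new proof of the sharp interior $C^{1,\beta}$ estimate of da Silva and Ricarte \cite[Theorem 1.1]{dSR} for viscosity solutions of
\begin{equation}\label{Eq}
\mathcal{H}(x,Du)F(x,D^2u)=f(x,u)\quad\text{in}\quad\Omega.
\end{equation}
Here $\Omega\subset\R^N$ is open and bounded, and $f$ is continuous and bounded on $\Omega\times\R$. The structural conditions are those of \cite{dSR}. For all $x,y\in\Omega$ and $X,Y\in\Sym(N)$:
\begin{itemize}
\item[(A0)] (\textbf{Normalization}) $F(x,\cdot)$ is continuous and $F(x,0)=0$.
\item[(A1)] (\textbf{Uniform ellipticity}) For some $0<\lambda\le\Lambda$,
$$
\M^-(X-Y)\le F(x,X)-F(x,Y)\le\M^+(X-Y),
$$
where $\M^-(X)=\lambda\sum_{e_i>0}e_i+\Lambda\sum_{e_i<0}e_i$ in terms of the eigenvalues of $X$, and $\M^+(X)=-\M^-(-X)$.
\item[(A2)] (\textbf{Continuity of the coefficients}) For a constant $C_F$ and a modulus of continuity $\omega$,
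$$
|F(x,X)-F(y,X)|\le C_F\,\omega(|x-y|)\,\|X\|,\qquad\text{where}\quad\|X\|=\max_i|e_i|.
$$
\end{itemize}
The degeneracy law satisfies
\begin{equation}\label{Deg}
L_1\left(|\xi|^p+\mathfrak{a}(x)|\xi|^q\right)\le\mathcal{H}(x,\xi)\le L_2\left(|\xi|^p+\mathfrak{a}(x)|\xi|^q\right),
\end{equation}
with $0<L_1\le L_2$, $0<p\le q<\infty$ and $0\le\mathfrak{a}\in C^0(\Omega)$.

\subsection{Statement of the main results}

We write $B_r=B_r(0)$. A function $\varphi\in C^2$ \emph{tests $u$ from above} (resp.\ \emph{below}) at $x$ if $u-\varphi$ has a local maximum (resp.\ minimum) at $x$.

\begin{definition}[\textbf{Viscosity solutions}]
We call $u\in C^0(\Omega)$ a viscosity solution of \eqref{Eq} if
$\mathcal{H}(x,D\varphi(x))F(x,D^2\varphi(x))\ge f(x,u(x))$
whenever $\varphi$ tests $u$ from above at $x$, and the opposite inequality holds for tests from below.
\end{definition}

\begin{definition}[\textbf{$C^{1,\beta}$ semi-norm}]
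For $\Omega'\Subset\Omega$ we set
$$
[u]_{C^{1,\beta}(\Omega')}=\sup_{x_0\in\Omega',\ r>0}\ \inf_{\ell\ \mathrm{affine}}\frac{\|u-\ell\|_{L^\infty(B_r(x_0)\cap\Omega')}}{r^{1+\beta}}.
$$
\end{definition}

The range of $\beta$ is limited by the homogeneous equation with frozen coefficients. Call $\alpha\in(0,1]$ \emph{admissible} if there is a constant $C_\alpha$ such that, for each $x_0\in\Omega$, every bounded viscosity solution of $F(x_0,D^2h)=0$ in $B_{1/2}$ satisfies
\begin{equation}\label{Frozen}
|h(x)-h(0)-Dh(0)\cdot x|\le C_\alpha\|h\|_{L^\infty(B_{1/2})}|x|^{1+\alpha}\quad\text{in}\quad B_{1/4}.
\end{equation}
Let $\alpha_F$ be the supremum of the admissible exponents. By \cite[Corollary 5.7]{CC}, \eqref{Frozen} holds for some $\alpha$ and $C_\alpha$ depending only on $N,\lambda,\Lambda$. Our definition covers both the best exponent common to all operators with these ellipticity constants and the larger exponents available for particular operators.

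\begin{theorem}[\textbf{Sharp interior regularity}]\label{main}
Assume (A0)--(A2) and \eqref{Deg}, and let
\begin{equation}\label{Exp}
\beta\in(0,\alpha_F)\cap\left(0,\tfrac{1}{p+1}\right].
\end{equation}
Then every bounded viscosity solution $u$ of \eqref{Eq} belongs to $C^{1,\beta}_{\mathrm{loc}}(\Omega)$. For $\Omega'\Subset\Omega$ and $d=\min\{1,\dist(\Omega',\partial\Omega)\}$,
$$
[u]_{C^{1,\beta}(\Omega')}+\sup_{\substack{x,y\in\Omega'\\ x\neq y}}\frac{|Du(x)-Du(y)|}{|x-y|^\beta}
\le C\left(\frac{\|u\|_{L^\infty(\Omega)}}{d^{1+\beta}}+\|f\|_{L^\infty(\Omega\times\R)}^{\frac{1}{p+1}}\right).
$$
The constant $C$ depends only on $N,\lambda,\Lambda,p,L_1,\beta,C_F,\omega$, and on an admissible exponent $\alpha>\beta$ and its constant $C_\alpha$.
\end{theorem}

Taking $\Omega'$ to be a ball gives \cite[Theorem 1.1]{dSR}, without the additive constant $1$ that appears there. The dependence on $d$ and $\omega$, which we display, enters \cite{dSR} through the initial rescaling in Remark 2.1 of that paper.

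\begin{corollary}[\textbf{Convex or concave operators}]\label{cor}
If, in addition, $F(x,\cdot)$ is convex or concave for each $x$, then Theorem \ref{main} holds with $\beta=\frac{1}{p+1}$.
\end{corollary}

\subsection{Motivation: the earlier proofs}

For $\mathcal{H}=|\xi|^p$, H\"older continuity of the gradient is due to Imbert and Silvestre \cite{IS13}, and the range \eqref{Exp} to Ara\'ujo, Ricarte and Teixeira \cite{ART}. De Filippis \cite{DeF} proved a $C^{1,\gamma}$ estimate, for some $\gamma>0$, under the double phase law. The proof in \cite{dSR} starts from her theorem and improves the exponent by a $C^1$ compactness argument, with separate treatments of small and large gradients.

The most direct route we know in the literature is the scheme of \cite{IS13}; see \cite{BBLL} for general degeneracy laws and \cite{HPRS} for pairs of viscosity inequalities. Subtracting a plane from $u$ replaces $Du$ by $Du+\xi$, so one needs a modulus of continuity independent of $\xi$. For large $|\xi|$ it comes from the Ishii--Lions method \cite{IL}. For bounded $|\xi|$ it comes from a Krylov--Safonov theory for equations that hold only where the gradient is large, see \cite{IS16,Moo}. One then argues by compactness, distinguishing bounded from unbounded sequences of slopes, and identifies the limit with the cutting lemma \cite[Lemma 6]{IS13}.

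Recently, Kim and Lee \cite{KL} treated variable coefficients and integrable data without the Ishii--Lions method, by proving the measure and doubling estimates anew in each of two gradient regimes. When $f\equiv0$ there is a shortcut, used by Sobral, Teixeira and Urbano \cite[Section 2]{STU}: the cutting lemma places the solution in a Pucci class, where the classical theory applies. When $f\not\equiv0$ the solution need not satisfy any pair of Pucci inequalities with bounded right-hand sides (Example \ref{Ex}). Our purpose is to show that the classical theory suffices nevertheless.

\subsection{Our strategy and the main difficulty}

Suppose $u$ is a subsolution of a uniformly elliptic equation only where $|Du|\ge\eps$, and consider
$$
u^+(x)=\max_{|z|\le\tau/2}\left\{u(x+z)-\tfrac{\eps}{\tau}|z|^2\right\}.
$$
If the maximum is attained on the boundary of the ball, the gradient has length at least $\eps$ and the equation applies. If it is attained inside, then $D^2u^+\ge-\frac{2\eps}{\tau}\Id$ and no equation is needed. So $u^+$ is a subsolution \emph{everywhere}, up to an error of order $\eps/\tau$. A slope $\xi$ only tilts the paraboloid (Lemma \ref{LemConv}).

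The difficulty is that $u^+$ and the analogous supersolution $u^-$ are different functions. Their gap is bounded by the oscillation of $u$ at scale $\tau$, which is the quantity we want to estimate. However, the weak Harnack inequality bounds the oscillation at scale $r$ by a \emph{convex combination} of the oscillations at scales $3r$ and $\tau$, plus a small error. Since the weights add up to one, a maximum argument in the scale variable yields a H\"older estimate (Lemma \ref{LemHolder}). The same functions $u^\pm$ can then be compared directly with a solution of the frozen equation (Lemma \ref{LemApprox}).

Sup-convolutions are a standard tool, see \cite{Jen} and \cite[Chapter 5]{CC}. The idea of choosing the kernel so as to control the Hessian at critical points is due to Julin and Juutinen \cite{JJ}, who used $|z|^m$ with $m>2$ to prove that viscosity solutions of the singular $p$-Laplace equation are weak solutions; see also Katzourakis \cite{Kat}. This is the closest antecedent of Lemma \ref{LemConv} that we know. Obtaining a rate by regularization and comparison is familiar from error estimates, see for instance \cite{Tur}. The final iteration is Caffarelli's \cite{Caf}, as adapted in \cite{IS13,ART}. What we believe to be new is the reduction to uniformly elliptic inequalities in Lemma \ref{LemConv} and the proof of Lemma \ref{LemHolder}.

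The paper is organized as follows. Section \ref{SecAux} contains the three lemmas, Section \ref{SecProof} the proofs of the main results, and Section \ref{SecEx} an example and two comments.

\section{Auxiliary lemmas}\label{SecAux}

Apart from \eqref{Frozen}, which defines $\alpha_F$, the proof of Theorem \ref{main} uses two known results. Both concern uniformly elliptic equations, understood in the viscosity sense. The first is \cite[Theorem 4.8(1)]{CC}, in its usual form for balls. For the second, see \cite[Theorem 5.3 and Corollary 3.7]{CC} and Perron's method \cite[Section 4]{CIL}.

\begin{theorem}[\textbf{Weak Harnack inequality}]\label{WH}
There are $p_0>0$ and $C_H\ge1$, depending only on $N,\lambda,\Lambda$, with the following property. If $w\ge0$ is continuous and $\M^-(D^2w)\le A$ in $B_{2r}(x)$ for a constant $A\ge0$, then
$$
\left(\frac{1}{|B_r|}\int_{B_r(x)}w^{p_0}\right)^{1/p_0}\le C_H\left(\inf_{B_r(x)}w+Ar^2\right).
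$$
\end{theorem}

\begin{theorem}[\textbf{Existence and comparison}]\label{Comp}
Let $G_0:\Sym(N)\to\R$ satisfy (A0)--(A1) and let $B$ be a ball. The equation $G_0(D^2h)=0$ in $B$ has a solution $h\in C^0(\overline B)$ with any prescribed continuous boundary values. If $w_1,w_2\in C^0(\overline B)$ are a subsolution and a supersolution, and $w_1\le w_2$ on $\partial B$, then $w_1\le w_2$ in $B$.
\end{theorem}

The following class will contain all the rescaled differences between $u$ and its approximating planes.

\begin{definition}\label{Class}
Let $G$ satisfy (A0)--(A1) in $B_1$, and let $\xi\in\R^N$ and $\eps\in(0,1]$. We write $v\in\J(G,\xi,\eps)$ if $v\in C^0(B_1)$, $|v|\le1$, and
$$
G(x,D^2\varphi(x))\ge-\eps\qquad(\text{resp. }\le\eps)
$$
whenever $\varphi$ tests $v$ from above (resp.\ below) at $x\in B_1$ and $|D\varphi(x)+\xi|\ge\eps$.
\end{definition}

The operator $\widetilde G(x,X)=-G(x,-X)$ also satisfies (A0)--(A1), and
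\begin{equation}\label{Symm}
v\in\J(G,\xi,\eps)\quad\Longrightarrow\quad -v\in\J(\widetilde G,-\xi,\eps).
\end{equation}

\begin{lemma}[\textbf{Removing the degeneracy}]\label{LemConv}
Let $v\in\J(G,\xi,\eps)$ and $0<\tau<1$. There are $v^\pm\in C^0(B_{1-\tau})$ such that
\begin{equation}\label{Order}
\min_{\overline B_\tau(x)}v\le v^-(x)\le v(x)\le v^+(x)\le\max_{\overline B_\tau(x)}v
\end{equation}
and, with $C_0=1+2N\Lambda$,
\begin{equation}\label{Unif}
\sup_{y\in B_1}G(y,D^2v^+)\ge-\frac{C_0\eps}{\tau},\qquad
\inf_{y\in B_1}G(y,D^2v^-)\le\frac{C_0\eps}{\tau}\qquad\text{in}\quad B_{1-\tau}
\end{equation}
in the viscosity sense, with no restriction on the gradient of the test function.
\end{lemma}

\begin{proof}
By \eqref{Symm} it suffices to construct $v^+$. Let $P(z)=\frac{\eps}{\tau}|z|^2-\xi\cdot z$, let $z_0$ minimize $P$ over $\overline B_{\tau/2}$, and set
$$
v^+(x)=\max_{|z|\le\tau/2}\left\{v(x+z-z_0)-P(z)+P(z_0)\right\}.
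$$
This function is continuous. It satisfies \eqref{Order} because $z=z_0$ is a competitor, $P(z)\ge P(z_0)$ and $|z-z_0|\le\tau$.

Let $\varphi$ test $v^+$ from above at $x$, with $\varphi(x)=v^+(x)$. Let $z$ attain the maximum at $x$, and put $y=x+z-z_0$. For $x'$ near $x$ and $z'\in\overline B_{\tau/2}$,
$$
\varphi(x')\ge v(x'+z'-z_0)-P(z')+P(z_0),\qquad\text{with equality at }(x',z')=(x,z).
$$
Choosing first $z'=z$, and then $x'=x+z-z'$, we find that:
\begin{itemize}
\item[(i)] the translate $\varphi(\cdot+x-y)$ tests $v$ from above at $y$;
\item[(ii)] $\psi(z')=\varphi(x+z-z')+P(z')$ has a local minimum at $z$ relative to $\overline B_{\tau/2}$.
\end{itemize}
If $|z|<\tau/2$, then $D^2\psi(z)\ge0$. Thus $D^2\varphi(x)\ge-\frac{2\eps}{\tau}\Id$, and
$$
G(y,D^2\varphi(x))\ge\M^-(D^2\varphi(x))\ge-2N\Lambda\eps/\tau.
$$
If $|z|=\tau/2$, then $D\psi(z)\cdot z\le0$, which reads
$$
(D\varphi(x)+\xi)\cdot z\ge\tfrac{2\eps}{\tau}|z|^2=\eps|z|.
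$$
Hence $|D\varphi(x)+\xi|\ge\eps$, and (i) gives $G(y,D^2\varphi(x))\ge-\eps\ge-\eps/\tau$.
\end{proof}

Next we obtain a modulus of continuity that does not depend on $\xi$.

\begin{lemma}[\textbf{H\"older estimate}]\label{LemHolder}
There are $\gamma\in(0,1)$ and $L>0$, depending only on $N,\lambda,\Lambda$, such that every $v\in\J(G,\xi,\eps)$ satisfies
$$
O(x,r):=\osc_{\overline B_r(x)}v\le Lr^\gamma\qquad\text{for}\quad|x|\le\tfrac12,\quad0\le r\le\tfrac18.
$$
\end{lemma}

\begin{proof}
\emph{Step 1.} Set $c=2^{-1-1/p_0}C_H^{-1}\in(0,1)$. We claim that if $r>0$, $\overline B_{3r}(x)\subset B_1$ and $0<\theta<1$, then
\begin{equation}\label{Three}
O(x,r)\le(1-c)\,O(x,3r)+c\,g+\frac{C_0}{\theta}\,r,\qquad\text{where}\quad g=\max_{|y-x|\le2r}O(y,\theta r).
\end{equation}
Take $v^\pm$ from Lemma \ref{LemConv} with $\tau=\theta r$. Let $M$ and $m$ be the maximum and minimum of $v$ on $\overline B_{3r}(x)$, and put $w_1=M-v^+$ and $w_2=v^--m$. By \eqref{Order}, \eqref{Unif} and $\M^-\le G(y,\cdot)\le\M^+$, in $B_{2r}(x)$ we have
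$$
w_i\ge0,\qquad\M^-(D^2w_i)\le\frac{C_0}{\theta r},\qquad w_1+w_2\ge M-m-g\ge0.
$$
So one of the two functions is at least $\frac12(M-m-g)$ on at least half of $B_r(x)$. Applying Theorem \ref{WH} to that one, we get
$$
\inf_{B_r(x)}w_1+\inf_{B_r(x)}w_2\ge c\,(M-m-g)-\frac{C_0}{\theta}\,r.
$$
Since $m+w_2\le v\le M-w_1$, this proves \eqref{Three}.

\smallskip
\emph{Step 2.} Fix $\gamma\in(0,1)$ with $(1-c)3^\gamma<1$, and then $\theta\in(0,1)$ so small that
$$
\kappa:=(1-c)3^\gamma+c\,\theta^\gamma<1.
$$
Set $L=(48+C_0/\theta)/(1-\kappa)$ and $\eta(x)=16\left(|x|-\frac12\right)_+$. It suffices to show that the continuous function
$$
O(x,r)-Lr^\gamma-\eta(x)
$$
is nonpositive on $Q=\overline B_{3/4}\times[0,\frac18]$. Suppose that it attains a maximum $\mu>0$ at $(x,r)$. Then $r>0$, because $O(x,0)=0$. Also $|x|<\frac58$ and $r<\frac1{24}$, because $O\le2$ and $Lr^\gamma\ge48r$. Hence $(x,3r)$ lies in $Q$, and so does $(y,\theta r)$ whenever $|y-x|\le2r$. By maximality,
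\begin{align*}
O(x,r)&=\mu+\eta(x)+Lr^\gamma,\\
O(x,3r)&\le\mu+\eta(x)+L(3r)^\gamma,\\
g&\le\mu+\eta(x)+L(\theta r)^\gamma+32r.
\end{align*}
When these are inserted in \eqref{Three}, the term $\mu+\eta(x)$ cancels and we are left with
$$
(1-\kappa)Lr^\gamma\le(32+C_0/\theta)\,r.
$$
As $0<r\le r^\gamma$, this contradicts the choice of $L$.
\end{proof}

We can now compare $v$ with a solution of the frozen equation.

\begin{lemma}[\textbf{Approximation with a rate}]\label{LemApprox}
Let $v\in\J(G,\xi,\eps)$, and suppose that
\begin{equation}\label{Small}
|G(y,X)-G(0,X)|\le\eps\|X\|\qquad\text{for all}\quad y\in B_1,\ X\in\Sym(N).
\end{equation}
Let $h$ solve $G(0,D^2h)=0$ in $B_{1/2}$ with $h=v$ on $\partial B_{1/2}$. Then
$$
\|v-h\|_{L^\infty(B_{1/2})}\le C_1\eps^{\gamma/3},\qquad\text{where}\quad C_1=C_1(N,\lambda,\Lambda).
$$
\end{lemma}

\begin{proof}
Take $v^+$ from Lemma \ref{LemConv} with $\tau=\frac{1}{24}\eps^{1/3}$. To freeze the coefficients we need a bound on Hessians, so we apply an ordinary sup-convolution:
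$$
w(x)=\max_{|z|\le2\tau}\left\{v^+(x+z)-\tau^{-2}|z|^2\right\},\qquad x\in\overline B_{1/2}.
$$
Since $3\tau\le\frac18$, \eqref{Order} and Lemma \ref{LemHolder} give
\begin{equation}\label{Close}
v\le w\le v+L(3\tau)^\gamma\quad\text{in}\quad\overline B_{1/2}.
\end{equation}

Let $\varphi$ test $w$ from above at $x\in B_{1/2}$, and put $X=D^2\varphi(x)$. As $|v^+|\le1$, a maximizing $z$ satisfies $|z|\le\sqrt2\,\tau<2\tau$. Exactly as in (i) and (ii) above, a translate of $\varphi$ tests $v^+$ from above at $x+z$, and $X\ge-2\tau^{-2}\Id$. By \eqref{Unif} and \eqref{Small},
$$
G(0,X)\ge-C_0\eps/\tau-\eps\|X\|.
$$
If $G(0,X)<0$, then $\M^-(X)<0$, and together with $X\ge-2\tau^{-2}\Id$ this forces $\|X\|\le2N\Lambda/(\lambda\tau^2)$. So, whatever the sign of $G(0,X)$,
$$
G(0,X)\ge-A,\qquad\text{where}\quad A=\left(C_0+2N\Lambda/\lambda\right)\eps\tau^{-2}.
$$
By (A1), the function
$$
w-L(3\tau)^\gamma-\frac{A}{2N\lambda}\left(\tfrac14-|x|^2\right)
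$$
is therefore a subsolution of the equation for $h$. By \eqref{Close} it is at most $h$ on $\partial B_{1/2}$. Theorem \ref{Comp} yields
$$
v-h\le w-h\le L(3\tau)^\gamma+\frac{A}{8N\lambda}\le C_1\eps^{\gamma/3}\quad\text{in}\quad B_{1/2},
$$
because $\eps\tau^{-2}=24^2\eps^{1/3}$. The bound for $h-v$ follows from \eqref{Symm}.
\end{proof}

\section{Proofs of the main results}\label{SecProof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
\emph{Step 1: Smallness regime.} Fix an admissible $\alpha>\beta$. Choose, in this order, $\rho\in(0,\frac14]$, $\eps\in(0,1]$ and $r_*\in(0,1]$ such that
\begin{equation}\label{Choice}
C_\alpha\rho^{1+\alpha}\le\tfrac12\rho^{1+\beta},\qquad
C_1\eps^{\gamma/3}\le\tfrac12\rho^{1+\beta},\qquad
C_F\,\omega\le\eps\ \text{ on }[0,r_*].
\end{equation}
Write $\|f\|_\infty=\|f\|_{L^\infty(\Omega\times\R)}$ and set
$$
r_k=\rho^k r_*d,\qquad
K=\frac{\|u\|_{L^\infty(\Omega)}}{r_0^{1+\beta}}+\frac1\eps\left(\frac{\|f\|_\infty}{L_1}\right)^{\frac1{p+1}}.
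$$
We may assume $K>0$, since otherwise $u\equiv0$.

\smallskip
\emph{Step 2: Induction.} Fix $x_0\in\Omega'$. We construct affine functions $\ell_k$ with
\begin{equation}\label{Ind}
\|u-\ell_k\|_{L^\infty(B_{r_k}(x_0))}\le Kr_k^{1+\beta},\qquad k=0,1,2,\dots
\end{equation}
Take $\ell_0=0$. Given $\ell_k$, write $r=r_k$ and define, for $x\in B_1$,
$$
v(x)=\frac{(u-\ell_k)(x_0+rx)}{Kr^{1+\beta}},\qquad
G(x,X)=\frac{F(x_0+rx,Kr^{\beta-1}X)}{Kr^{\beta-1}},\qquad
\xi=\frac{D\ell_k}{Kr^\beta}.
$$
Then $|v|\le1$, and $G$ satisfies (A0), (A1) and \eqref{Small}.

Let $\varphi$ test $v$ from above at $x$, with $|D\varphi(x)+\xi|\ge\eps$. The corresponding test function for $u$ at $x_0+rx$ has gradient $Kr^\beta(D\varphi(x)+\xi)$ and Hessian $Kr^{\beta-1}D^2\varphi(x)$. At this gradient $\mathcal{H}\ge L_1(Kr^\beta\eps)^p$, by \eqref{Deg}. Dividing the viscosity inequality by $\mathcal{H}$, we obtain
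$$
G(x,D^2\varphi(x))\ge-\eps\,\frac{\|f\|_\infty}{L_1(K\eps)^{p+1}}\,r^{1-\beta(p+1)}\ge-\eps,
$$
where we used the definition of $K$, $r\le1$ and $\beta\le\frac1{p+1}$. Tests from below are treated in the same way, so $v\in\J(G,\xi,\eps)$.

Let $h$ be as in Lemma \ref{LemApprox}. Comparison with constants gives $|h|\le1$. The multiple $Kr^{\beta-1}h$ solves the equation frozen at $x_0$, so $h$ satisfies \eqref{Frozen}. With $\ell(x)=h(0)+Dh(0)\cdot x$, \eqref{Choice} gives
$$
\|v-\ell\|_{L^\infty(B_\rho)}\le C_1\eps^{\gamma/3}+C_\alpha\rho^{1+\alpha}\le\rho^{1+\beta}.
$$
This is \eqref{Ind} for $\ell_{k+1}(x)=\ell_k(x)+Kr^{1+\beta}\ell\left(\frac{x-x_0}{r}\right)$.

\smallskip
\emph{Step 3: Conclusion.} By \eqref{Ind}, $|\ell_{k+1}-\ell_k|\le2Kr_k^{1+\beta}$ in $B_{r_{k+1}}(x_0)$, and so $|D\ell_{k+1}-D\ell_k|\le2\rho^{-1}Kr_k^\beta$. Hence $D\ell_k$ converges to a vector $b$, with $|D\ell_k-b|\le CKr_k^\beta$. In particular $|b|\le CKr_0^\beta$. It follows that
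\begin{equation}\label{Taylor}
|u(x)-u(x_0)-b\cdot(x-x_0)|\le CK|x-x_0|^{1+\beta}\qquad\text{for all}\quad x\in\Omega.
\end{equation}
Indeed, if $r_{k+1}\le|x-x_0|<r_k$ we use \eqref{Ind} at $x$ and at $x_0$, and if $|x-x_0|\ge r_0$ we use $|u|\le Kr_0^{1+\beta}$. Thus $Du(x_0)=b$ and $[u]_{C^{1,\beta}(\Omega')}\le CK$.

Finally, let $x_0,x_1\in\Omega'$ and $s=|x_0-x_1|>0$. If $s\le r_0$, then by \eqref{Taylor} the tangent planes at $x_0$ and $x_1$ differ by at most $CKs^{1+\beta}$ in $B_s(x_0)\subset\Omega$. Therefore $|Du(x_0)-Du(x_1)|\le CKs^\beta$. If $s>r_0$, the same bound follows from $|Du|\le CKr_0^\beta$ in $\Omega'$. The definition of $K$ now gives the stated estimate.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
By the Evans--Krylov theorem \cite[Theorem 6.6]{CC}, $\alpha=1$ is admissible, with a constant depending only on $N,\lambda,\Lambda$. Since $p>0$, the exponent $\frac1{p+1}$ satisfies \eqref{Exp}.
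\end{proof}

\section{An explicit example and further comments}\label{SecEx}

\begin{example}[\textbf{Sharpness}; see \cite{IS13}]\label{Ex}
Let $\beta=\frac1{p+1}$. The function $u(x)=|x|^{1+\beta}$ is a viscosity solution of
$$
|Du|^p\Delta u=(1+\beta)^{p+1}(N-1+\beta),
$$
and the H\"older exponent of $Du$ at the origin is exactly $\beta$. So the bound $\frac1{p+1}$ in \eqref{Exp} cannot be raised. Moreover $\M^-(D^2u(x))\to\infty$ as $x\to0$, which shows that the convolutions in Lemma \ref{LemConv} cannot be replaced by the solution itself.
\end{example}

\begin{remark}[\textbf{Other degeneracy laws}]
Of \eqref{Deg} we used only $\mathcal{H}(x,\xi)\ge L_1|\xi|^p$. Theorem \ref{main} therefore holds, with the same constant, for every law with this lower bound, including multi-phase ones.
\end{remark}

\begin{remark}[\textbf{Equations that hold only where the gradient is large}]
The construction of $v^+$ uses only tests from above, and that of $v^-$ only tests from below. We may thus take $G=\M^+$ for the first and $G=\M^-$ for the second. Consequently, Lemma \ref{LemHolder} holds for every continuous $v$ with $|v|\le1$ such that
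$$
\M^+(D^2v)\ge-1\quad\text{and}\quad\M^-(D^2v)\le1\qquad\text{where}\quad|Dv+\xi|\ge1.
$$
For bounded right-hand sides and no drift term, this derives the H\"older estimates of \cite{IS16} (where $\xi=0$) and \cite[Section 3]{KL} from the classical weak Harnack inequality.
\end{remark}

\end{document}
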